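# Bond shortening and icosahedral frustration in Ni-Zr and Cu-Zr alloys

Claude

*Autonomous unpublished manuscript*

## Abstract

Cu-Zr glasses are rich in icosahedral clusters and Ni-Zr glasses are not, although the two systems have almost the same atomic size ratio. It has been suggested that the ratios of interatomic distances are responsible. We turn this suggestion into a quantitative theory by solving a 13-atom cluster model with three independent bond lengths. For size ratios below √3, we prove that a mixed icosahedral shell around the smaller atom is always strained when the unlike bond is additive or shortened (down to the length of the small-atom bond). We obtain the mean harmonic strain in closed form for any composition and any number of components, and we bound the anharmonic correction. With representative bond lengths, alloying lowers the icosahedral strain in Cu-Zr by up to one third, with an optimum near 30% Zr. In Ni-Zr it raises the strain over the whole simulated glass-forming range. The controlling parameter is the shortening of the unlike bond, which criteria based on mean atomic size miss.

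## I. Introduction

Why some alloys vitrify much more easily than others is a central question in the physics of metallic glasses. Cu-Zr and Ni-Zr make a demanding test for any answer. Copper and nickel atoms are nearly equal in size, yet only Cu-Zr gives bulk glasses.

Since Frank [1], glass-forming ability (GFA) has often been linked to icosahedral order [2]. In molecular dynamics simulations, Klumov, Ryltsev and Chtchelkatchev [3] found far fewer icosahedra in Ni-Zr than in Cu-Zr. They proposed that the ratios of interparticle distances stabilize icosahedra in one alloy but not in the other. They did not identify the relevant ratio or derive the effect. Diffraction [4] and cluster alignment studies [5] also find a large share of non-icosahedral motifs in Ni-Zr, and the difference has been attributed to strong Ni-Zr hybridization [5,6]. The importance of short unlike bonds for local order is known from simulations [2,7].

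The standard analytical theories assign a radius to each atom and compare the central atom with its *average* neighbour [8–10]. They cannot separate two alloys with the same size ratio. Individual binary icosahedra have been studied by numerical minimization [11,12]. We know of no analytical expression for their strain that includes both chemical disorder and non-additive bond lengths.

Here we derive such an expression and apply it to the proposal of Ref. [3]. We combine the angular closure condition for packed tetrahedra [13] with the length-mismatch spring model [14] and the stress matrices of rigidity theory [15]. No simulations are used, and all computed numbers are evaluations of the formulas given.

## II. Methods

Let A be the smaller species (Cu or Ni) and B the larger one (Zr). The natural AA, BB and AB bond lengths are $a$, $b$ and $c$. We define the shortening $\Delta$ by
$$c=(1-\Delta)(a+b)/2 .$$

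A cluster has an A atom at the origin and twelve shell atoms at $\mathbf r_i$. It has 12 radial bonds and 30 shell bonds (edges), the latter forming the icosahedral graph. We call it *icosahedral* if its 20 faces, seen from the centre, tile the sphere. The five shell neighbours of a site are its *ring*. We put $s_i=1$ for a B atom and $s_i=0$ for an A atom.

Let $\mathbf y_i=\mathbf r_i/R_i$, where $R_i=a$ or $c$ is the natural radial length. An unstrained edge subtends an angle at the centre with cosine
$$\gamma_{AA}=\tfrac12,\qquad \gamma_{AB}=\frac a{2c},\qquad \gamma_{BB}=1-\frac{b^2}{2c^2}. \tag{1}$$
We measure the strain of a cluster by
$$W=\sum_i\left(|\mathbf y_i|^2-1\right)^2+\sum_{\text{edges }ij}\left(|\mathbf y_i-\mathbf y_j|^2-2+2\gamma_{ij}\right)^2. \tag{2}$$
This vanishes exactly when all 42 bonds have their natural lengths. To leading order in the strains and length differences, $Ka^2W/8$ is the energy of equal springs of stiffness $K$.

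Let $\mathbf n_i$ be the unit vertex vectors of a regular icosahedron. Its squared edge length is $1+\mu$, where $\mu=1-2/\sqrt5=0.10557$. The *misfit* $m\in\mathbb R^{42}$ is the natural squared reduced length minus the regular one. It is zero on radial bonds, and on edges
$$m_{ij}=-\mu+P(s_i+s_j)+Q\,s_is_j, \tag{3}$$
$$P=1-\frac ac,\qquad Q=P^2+\frac{(a+b-2c)(b+2c-a)}{c^2}. \tag{4}$$
Thus $Q$ is of second order for additive atoms but of first order in $\Delta$.

Write $\mathbf y_i=\mathbf n_i+\mathbf u_i$, and let $Lu$ be the linear change of the 42 squared lengths. In the harmonic approximation the relaxed strain, which we call the *frustration*, is
$$F(s)=\min_u|Lu-m|^2=|\Pi m|^2. \tag{5}$$
Here $\Pi$ projects onto the self-stresses, the vectors orthogonal to the range of $L$. A convex polyhedron with triangular faces is infinitesimally rigid [16], and the radial bonds prevent translation of the shell. Hence $L$ has rank $36-3=33$, and there are nine independent self-stresses.

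They can be written explicitly. Let $\varphi=(1+\sqrt5)/2$ and $g=1-1/\sqrt5$. For any function $f$ on the shell sites, define $t(f)\in\mathbb R^{42}$ by
$$t_{ij}=\varphi(f_k+f_l)-f_i-f_j,\qquad t_i=-g\sum_jt_{ij}, \tag{6}$$
where $ijk$ and $ijl$ are the two faces at the edge $ij$.

To check equilibrium at site $i$, number its ring $j=0,\dots,4$ and let $\zeta=\exp(2\pi\sqrt{-1}/5)$. The tangential force is proportional to
$$\sum_jt_{ij}\zeta^j=(2\varphi\cos72^\circ-1)\sum_jf_j\zeta^j=0 .$$
The radial force vanishes because $\mathbf n_i\cdot(\mathbf n_i-\mathbf n_j)=g$. So $t(f)$ is a self-stress.

Let $G$ and $G_2$ be the first- and second-neighbour adjacency matrices of the shell. The pairs $kl$ in Eq. (6) run once over all second neighbours, so
$$\sum_jt_{ij}=\sqrt5\,[(G-\sqrt5)f]_i, \tag{7}$$
$$\sum_{\rm edges}t_{ij}^2=f^T\left[\varphi^2(5+G_2)+5+G-4\varphi G\right]f. \tag{8}$$

The eigenvalues of $G$ are $\lambda=5,\sqrt5,-1,-\sqrt5$. On the same eigenspaces $G_2$ equals $5,-\sqrt5,-1,\sqrt5$. An orthonormal eigenbasis therefore gives stresses whose edge parts are mutually orthogonal, as are their radial parts. For $\lambda=\sqrt5$ the stress is zero. The remaining nine form a complete basis (Table I).

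**Table I.** Self-stresses generated by normalized eigenvectors of $G$. Here $d_\lambda$ is the multiplicity, $\kappa_\lambda=\sqrt5(\lambda-\sqrt5)$, $E_\lambda$ is the value of Eq. (8), and $N_\lambda=|t|^2=E_\lambda+g^2\kappa_\lambda^2$.

| $\lambda$ | $d_\lambda$ | $\kappa_\lambda$ | $E_\lambda$ | $N_\lambda$ |
|---|---|---|---|---|
| $5$ | 1 | $10/\varphi$ | $10/\varphi^2$ | 15.492 |
| $-1$ | 5 | $-2\sqrt5\,\varphi$ | $8\varphi^2$ | 36.944 |
| $-\sqrt5$ | 3 | $-10$ | $10\sqrt5\,\varphi$ | 66.738 |

Our reference is Frank's regular one-component icosahedron. Minimizing Eq. (2) over its size gives exactly
$$W_0=\frac{60\mu^2}{5(1+\mu)^2+2}=0.08244. \tag{9}$$

## III. Results

### A. Absence of unstrained mixed icosahedra

A mean-size argument suggests that a suitable mixture of small and large neighbours removes the strain. We first show, without any approximation, that it does not.

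*If $a<b<\sqrt3\,a$ and $a\le c\le(a+b)/2$, no icosahedral cluster with both species in its shell has $W=0$.*

Suppose $W=0$. The five dihedral angles around each radial bond add up to $360^\circ$. Denote such an angle by $\alpha_j$ at an A site and by $\beta_j$ at a B site, where $j$ is the number of B atoms on the opposite ring edge. Put $p=a/\sqrt{4c^2-a^2}$ and $q=b/\sqrt{4c^2-b^2}$. Equation (1) and the spherical cosine law give
$$\cos\alpha_0=\tfrac13,\qquad \cos\alpha_1=\frac p{\sqrt3},\qquad \sin\frac{\alpha_2}2=\frac b{\sqrt{4c^2-a^2}},$$
$$\cos\beta_0=\frac{1-p^2}2,\qquad \cos\beta_1=pq,\qquad \sin\frac{\beta_2}2=\frac c{\sqrt{4c^2-b^2}}.$$

We need three comparisons.

- Since $p\le1/\sqrt3<q$, we have $\beta_0\le\alpha_0\le\alpha_1$ and $\beta_1<\alpha_1$. In particular $\beta_0<72^\circ$.
- The inequality $\beta_2<\alpha_2$ is equivalent to $2c^2-ac<b^2<2c^2+ac$. This holds because $b>c$, $b\ge2c-a$ and $b^2<3a^2$.
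- The product $pq$ is smallest at $c=(a+b)/2$. There $(pq)^2=1/(5+2a/b+2b/a)>1/10>\cos^272^\circ$, so $\beta_1<72^\circ$.

It follows that the ring of every B site contains a BB edge, and that $\alpha_2>\beta_2>72^\circ$. Hence no site has a ring of five B atoms. Four rings remain possible for a B site $v$. We number their atoms $1,\dots,5$ in the order written.

*Ring BBAAA.* Closure at $v$ gives $2\beta_0+2\beta_1+\beta_2=360^\circ$. The ring of the A atom 3 contains the BB edge joining 2 and $v$, and therefore also at least two AB edges. Its angle sum is at least $2\beta_0+2\alpha_1+\alpha_2>360^\circ$, which is impossible.

*Ring BBABA.* Now $4\beta_1+\beta_2=360^\circ$. The ring of the B atom 4 contains the sequence $3,v,5$, of type ABA. It must also contain a BB edge, so its other two atoms are B. One of them is adjacent to atom 3, which then has four B neighbours. The angle sum at atom 3 is $2\alpha_1+3\alpha_2>360^\circ$, again impossible.

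The last two rings, BBBBA and BBBAA, have angle sums that differ by $\beta_2-\beta_0>0$. All B sites must therefore have the same one.

*All rings BBBBA.* Each B site has exactly one A neighbour in the shell. Take an A site adjacent to a B site. Its ring contains an AB edge, and the B end of that edge has two A neighbours. This is a contradiction.

*All rings BBBAA.* The B neighbours of $v$ are $1,2,3$, and those of atom 2 are $1,v,3$. Atoms 1 and 3 are not adjacent. In the ring of atom 1, the pair $v,2$ is therefore flanked by A atoms on both sides. That ring is not BBBAA, which completes the proof.

The condition on $c$ cannot be dropped. The icosahedron of the ideal MgCu₂ Laves structure has six atoms of each species in its shell. It is unstrained for $a:c:b=\sqrt8:\sqrt{11}:\sqrt{12}$, where the unlike bond is *lengthened* by 5.4%.

### B. Composition dependence of the frustration

Let each shell site hold a B atom independently with probability $x$. *For all bond lengths and compositions, the mean frustration is*
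$$\boxed{\ \langle F\rangle=C_0\,\bar m^2+C_1\,x(1-x)H^2+C_2\,x^2(1-x)^2Q^2\ } \tag{10}$$
*where $\bar m=-\mu+2Px+Qx^2$, $H=P+Qx$, and*
$$C_0=\frac{30E_5}{N_5}=7.397,\qquad C_1=\sum_\lambda\frac{d_\lambda\kappa_\lambda^2}{N_\lambda}=14.047,\qquad C_2=\sum_\lambda\frac{d_\lambda E_\lambda}{N_\lambda}=4.708 .$$

To derive this, put $\xi_i=s_i-x$. Let $\mathbf 1$, $\chi^i$ and $\chi^{ij}$ be the indicator vectors of all edges, of the five edges at site $i$, and of the edge $ij$. Equation (3) becomes
$$m=\bar m\,\mathbf 1+H\sum_i\xi_i\chi^i+Q\sum_{\rm edges}\xi_i\xi_j\chi^{ij}. \tag{11}$$
The random variables $1$, $\xi_i$ and $\xi_i\xi_j$ are mutually orthogonal. Their mean squares are $1$, $x(1-x)$ and $x^2(1-x)^2$, and no cross terms survive in $\langle|\Pi m|^2\rangle$.

Now expand $\Pi$ in the basis of Table I. Only the uniform stress overlaps with $\mathbf 1$, which gives $|\Pi\mathbf 1|^2=C_0$. Equation (7) gives $t(f)\cdot\chi^i=\kappa_\lambda f_i$, so $\sum_i|\Pi\chi^i|^2=C_1$. Equation (8) gives $\sum|\Pi\chi^{ij}|^2=C_2$. This proves Eq. (10). At $x=0$ it reduces to $W_0$.

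The first term is the mean-size effect treated in packing models [8–10]. The other two come from chemical disorder within the shell, and they remain when the mean size is ideal.

Both disorder terms grow with shortening, at fixed $a$ and $b$, whenever $x\ge1/4$ and $a\le c\le(a+b)/2$. Indeed, $H$ and $Q$ are then non-negative, and with $r=a/c$,
$$\frac{\partial Q}{\partial r}=2+\frac{2b^2}{ac}>0,\qquad \frac{\partial H}{\partial r}=-1+x\frac{\partial Q}{\partial r}\ge4x-1 .$$

The derivation extends to any number of species. For shell species $\sigma,\tau$, decompose the misfit as
$$2/\sqrt5-2\gamma_{\sigma\tau}=\bar m+h_\sigma+h_\tau+\psi_{\sigma\tau},$$
where $h$ and each row of $\psi$ have zero composition average. The same orthogonality gives
$$\langle F\rangle=C_0\bar m^2+C_1\langle h^2\rangle+C_2\langle\psi^2\rangle, \tag{12}$$
with the same three constants.

### C. Arbitrary chemical order

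Real shells are not perfectly random, so a bound for individual shells is useful. Consider a shell with $1\le k\le11$ B atoms and $n_{AB}$ unlike edges. Let $z_2$ and $z_3$ count its faces with exactly two and three B atoms, and let $m_s$ be its mean edge misfit. Define
$$X=\sqrt5\left[n_{AB}-(5-\sqrt5)\frac{k(12-k)}{12}\right],\qquad Y=\varphi z_2-\frac{(3z_3+z_2)(12-k)}{12\varphi}.$$
*For every such shell, $X>0$, $Y\ge0$ and*
$$F(s)\ge C_0m_s^2+\frac{(PX+QY)^2}{6.68\,X}. \tag{13}$$
Thus, when $P$ and $Q$ are positive, no arrangement of the atoms can make their contributions cancel. At fixed $k$, a preference for unlike neighbours increases $X$.

For the proof, take $f=s-k/12$. The stress $t(f)$ is orthogonal to the uniform stress, which contributes $C_0m_s^2$. Since $f^T(5-G)f=n_{AB}$ and $|f|^2=k(12-k)/12$,
$$X=\sqrt5\,f^T(\sqrt5-G)f=\sum_{\lambda=-1,-\sqrt5}|\kappa_\lambda|\,|f_\lambda|^2,$$
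where $f_\lambda$ is the component of $f$ in the eigenspace $\lambda$. So $X\ge0$, and $X\ne0$ because $\sqrt5$ is irrational. Table I gives $|t(f)|^2\le6.68X$.

The number of BB edges satisfies $2n_{BB}=3z_3+z_2$. Summing Eq. (6) over these edges gives
$$3\varphi z_3-2n_{BB}\left[1+(\varphi-1)k/12\right]=-Y .$$
Together with Eq. (7), this gives $t(f)\cdot m=-(PX+QY)$. Bessel's inequality now yields Eq. (13).

It remains to show $Y\ge0$, that is, $\varphi^2z_2\ge n_{BB}(12-k)/6$. This is immediate if $z_3=0$. Otherwise $k\ge3$, and planarity gives $n_{BB}\le3k-6$. The right side is then at most $12.5<5\varphi^2$, which settles $z_2\ge5$.

If $z_2\le4$, the union of the BBB faces has at most four boundary edges. Its boundary is then a cycle of length three or four, which in the icosahedron encloses one or two faces. The BBB faces lie on that small side, since otherwise $k=12$. Hence $z_3\le2$ and $z_2\ge3$, and the right side is at most $\tfrac34(6+z_2)<\varphi^2z_2$.

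The Laves shell provides a check of the harmonic theory. It has $X=15+3\sqrt5$ and $Y=9+3\sqrt5$. By symmetry only the two stresses used above contribute, so
$$F=C_0m_s^2+(PX+QY)^2/(3N_{-1}).$$
At the Laves lengths, where the exact strain is zero, this gives $F<10^{-5}$, even though $P=0.147$ and $Q=-0.203$ are not very small.

### D. Beyond the harmonic approximation

Define the distortion $\theta$ of a cluster by
$$\theta^2=\min_M\frac1{12}\sum_i|\mathbf y_i-M\mathbf n_i|^2,$$
where $M$ runs over all $3\times3$ matrices. This resembles the alignment score of Ref. [5], with uniform deformations discounted. *Every cluster, whatever potential or cooling history produced it, satisfies*
$$\sqrt W\ge\sqrt{F(s)}-14.3\,\theta^2. \tag{14}$$

We may assume $F>0$. Take the unit stress $t=\Pi m/|\Pi m|$. By Eq. (6), the $t$-weighted sum of the squared reduced bond lengths is $\sum_{i,j}\Omega_{ij}\,\mathbf y_i\cdot\mathbf y_j$. Here $\Omega_{ij}=-t_{ij}$ on edges, $\Omega_{ii}=\sum_jt_{ij}/\sqrt5$, and all other entries are zero.

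Equilibrium means $\sum_j\Omega_{ij}\mathbf n_j=0$. We may therefore replace $\mathbf y_i$ by $\mathbf y_i-M\mathbf n_i$, which bounds the modulus of the sum by $12\theta^2\|\Omega\|$. Using the Frobenius norm,
$$\|\Omega\|^2\le\max_\lambda\frac{2E_\lambda+\kappa_\lambda^2/5}{N_\lambda}<1.418 .$$
The $t$-weighted sum of the natural squared lengths is $t\cdot m=\sqrt F$. By the Cauchy–Schwarz inequality the two sums differ by at most $\sqrt W$. This proves Eq. (14).

We can now separate weakly and strongly shortened alloys using the full strain (2). Consider populations of clusters with randomly occupied shells, $x=1/2$ and $b/a=5/4$. Call a population *regular* if $\langle\theta^4\rangle^{1/4}\le0.075$. *Then*
$$\begin{aligned}0\le\Delta\le0.015:&\quad\text{some regular population has }\langle W\rangle<0.081<W_0,\\ 0.05\le\Delta\le1/9:&\quad\text{every regular population has }\langle W\rangle>0.084>W_0.\end{aligned} \tag{15}$$

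At this composition $\bar m$, $H$ and $Q$ are positive and increase with $\Delta$. For $\Delta\ge0.05$, Eq. (10) gives $\langle F\rangle>0.138$. Equation (14) and Minkowski's inequality then give
$$\langle W\rangle\ge\left(\sqrt{0.138}-14.3\times0.075^2\right)^2>0.084 .$$

For the first line of Eq. (15) we construct a population. Put $y=n+H\sum_j\xi_jw^j$, where $\xi_j=\pm\frac12$. The displacement field $w^j$ has fivefold symmetry about $\mathbf n_j$. Its components, away from this axis and along it, are:

| Site $j$ | Ring of $j$ | Opposite ring | Opposite site |
|---|---|---|---|
| $(0,\ 0.32)$ | $(0.09,\ -0.23)$ | $(-0.01,\ -0.18)$ | $(0,\ -0.12)$ |

In the same order, the radial entries of $Lw^j-\chi^j$ are $0.64$, $-0.0447$, $0.1431$ and $0.24$. From pole to pole, its edge entries are $-0.2309$, $0.2225$, $-0.0621$, $-0.0247$ and $-0.0842$, with multiplicities $5,5,10,5,5$. Hence $\sum_j|Lw^j-\chi^j|^2<14.06$.

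Let $\mathbf v_e^j$ be the difference of $w^j$ across the bond $e$, and put $\nu_e=\sum_j|\mathbf v_e^j|^2$. The table gives $\nu_e=0.5843$ for radial bonds and $0.6999$ for edges.

For an edge $e=ij$, mirror symmetry shows that $\mathbf v_e^i$ and $\mathbf v_e^j$ have equal longitudinal and opposite transverse parts. Each has squared length $0.3106$, of which $0.1337$ is longitudinal. So $\mathbf v_e^i\cdot\mathbf v_e^j>-0.044$.

The exact strain of bond $e$ is
$$-m_e+H\sum_j\xi_j(Lw^j)_e+H^2\Big|\sum_j\xi_j\mathbf v_e^j\Big|^2 .$$
Since $\xi_j^2=1/4$, it splits into mutually orthogonal constant, linear and bilinear parts. Using Eq. (11) and $4\sum_{j<l}(\mathbf v_e^j\cdot\mathbf v_e^l)^2\le2\nu_e^2$, we obtain
$$\langle W\rangle\le30\Big(\bar m-\frac{\nu_{\rm edge}H^2}4\Big)^2+12\Big(\frac{\nu_{\rm rad}H^2}4\Big)^2+\frac{14.06H^2}4+\frac{30Q^2+5.3\,QH^2+38H^4}{16}.$$

For $0\le\Delta\le0.015$ we have $0.0086<\bar m<0.0114$, $0.1172<H<0.1363$ and $0<Q<0.0774$. The four terms are below $0.0025$, $0.0001$, $0.0654$ and $0.0126$, so $\langle W\rangle<0.081$. Finally,
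$$\langle\theta^4\rangle\le\langle|\mathbf u_i|^4\rangle\le3(\nu_{\rm rad}H^2/4)^2<0.07^4,$$
so the population is regular. This proves Eq. (15).

## IV. Discussion

### A. Comparison of Cu-Zr and Ni-Zr alloys

We take $b/a=5/4$ for both alloys, the ratio estimated for Ni-Zr in Ref. [3]. X-ray data for amorphous Ni-Zr have been described with $a=2.48$, $b=3.10$ and $c=2.65$ Å [17]. These lengths have exactly this ratio and give $\Delta=0.05$.

For Cu-Zr we use the diameters 2.52 and 3.16 Å of Ref. [10], and we adopt 2.80 Å as a typical unlike distance. This gives $\Delta\approx0.015$. Equation (10) becomes
$$\text{Cu-Zr:}\quad\langle F\rangle-W_0=x\,(-0.171+0.267x+0.039x^2-0.012x^3),$$
$$\text{Ni-Zr:}\quad\langle F\rangle-W_0=x\,(-0.143+0.393x+0.288x^2-0.111x^3).$$
Both brackets increase on $[0,1]$. They change sign at $x\approx0.60$ and $x\approx0.30$, respectively.

**Table II.** Relative frustration $\langle F\rangle/W_0$ at $b/a=5/4$. Values below one mean that alloying relieves the icosahedral strain.

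| Zr fraction $x$ in the shell | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.8 |
|---|---|---|---|---|---|---|
| Additive, $\Delta=0$ | 0.68 | 0.60 | 0.57 | 0.59 | 0.67 | 0.97 |
| Cu-Zr, $\Delta=0.015$ | 0.72 | 0.68 | 0.72 | 0.82 | 1.01 | 1.60 |
| Ni-Zr, $\Delta=0.05$ | 0.87 | 0.99 | 1.26 | 1.68 | 2.26 | 3.90 |

To compare with simulations, we identify $x$ with the nominal Zr content. In Cu-Zr the frustration is lowest at $x\approx0.30$, and the simulated abundance of icosahedra peaks near Cu₇₀Zr₃₀ [10]. At $10^{11}$ K/s, simulated Ni-Zr vitrifies for $0.34<x<0.9$ [3]. Throughout that interval its mean frustration exceeds that of a pure metal.

The mean-size term cannot explain the contrast. It vanishes at $x\approx0.46$ for Cu-Zr and at $x\approx0.45$ for Ni-Zr. Near these compositions the difference comes almost entirely from the two disorder terms.

The crossing points depend on the inputs. The shortening at which $\langle F\rangle=W_0$ is $0.044$ at $x=0.34$ and $0.024$ at $x=0.5$, so bond lengths must be known to a few hundredths of an ångström.

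They also depend on the bond stiffnesses. Giving the radial terms of Eq. (2) a weight $\rho$ replaces $N_\lambda$ by $E_\lambda+g^2\kappa_\lambda^2/\rho$. For rigid radial bonds the Ni-Zr crossing moves to $x\approx0.53$. The result of Sec. III A, and the growth of the disorder terms with $\Delta$, hold for every $\rho$.

### B. Consequences for glass-forming ability

Reference [3] found similar glass-forming ranges for Ni-Zr and for an additive Lennard-Jones mixture of the same size ratio. In our model this similarity does not extend to icosahedral strain. At $x=1/2$, Ni-Zr is 2.8 times more frustrated than the additive mixture, and Cu-Zr is the closer of the two to the additive case.

Shortening does not frustrate every kind of shell. A square antiprism of eight B atoms with two A caps is unstrained when $\gamma_{BB}=\gamma_{AB}^2=1/(1+2\sqrt2)$, which corresponds to $\Delta\approx0.11$. This is consistent with the association of that motif with non-additive mixtures [2].

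Our results concern the strain of a single cluster. They do not give the number of icosahedra in a glass or the critical cooling rate, which also depend on competing structures, entropy and kinetics.

As a rough estimate, $K\approx2$ eV/Å² gives a difference of 0.1–0.2 eV per cluster between the two alloys at $x=0.5$–$0.6$. This is one to two times $k_BT$ at the glass transition. Such a bias is substantial, but by itself it falls short of the orders of magnitude found in Ref. [3] with a strict bond-order threshold.

## V. Conclusions

We have obtained the mean harmonic strain of a chemically mixed icosahedron in closed form, for any bond lengths, composition and number of components. For metallic size ratios, a mixed binary shell around the smaller atom cannot be unstrained if the unlike bond is additive or shortened. Within the cluster model, shortening that bond from 1.5% to 5% turns equiatomic alloying from a relief of icosahedral strain into a source of it. For regular clusters this reversal holds without the harmonic approximation. The ratio of scales invoked in Ref. [3] is thereby identified as $2c/(a+b)$, and its effect is given by Eq. (10).
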